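\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of inviscid homogenization for the Navier-Stokes equations with random holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider Navier-Stokes flow of viscosity $N^{-\gamma/3}$ past $N$ i.i.d.\ holes of size $N^{-\alpha/3}$ in $\R^3$, where $\alpha>2$. H\"ofer and H\"ubner-Rosenau showed that at small local Reynolds number the limit is governed by the Euler-Brinkman equations if $\alpha+\gamma=3$ and by the Euler equations if $\alpha+\gamma>3$. We give a short proof based on an explicit divergence-free corrector and on Newton's theorem. It uses no Bogovskii operator, no optimal transport and no large deviation estimate. In the critical case it improves the known rate. In the subcritical case we show that the rate stated before needs a correction, and we prove a corrected estimate.
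\end{abstract}

\section{Introduction}
A fluid flowing through a cloud of small fixed particles loses momentum to each of them. Depending on the number and size of the particles, the total friction is negligible (\emph{subcritical case}), survives as a linear Brinkman term (\emph{critical case}), or dominates and leads to Darcy's law (\emph{supercritical case}). For the Stokes equations and periodic holes this was proved by Allaire \cite{All}. Random holes are treated, for example, in \cite{GH,CH,HJ}.

Less is known when the viscosity vanishes at the same time. A single shrinking obstacle was studied in \cite{ILN}, and periodic holes in all three regimes by H\"ofer \cite{Hoe}. H\"ofer and H\"ubner-Rosenau \cite{HH} extended the critical and subcritical results of \cite{Hoe} to i.i.d.\ holes. Their later work \cite{HH2} on measure-valued limits in the periodic setting uses the same correctors. The purpose of this article is to give a simpler proof of the results of \cite{HH}.

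\subsection{Setting and Notation}
Fix a closed smooth set $\cT\Subset B_{1/4}$ which contains a ball $B_\delta$ and for which $B_1\setminus\cT$ is connected. Here $B_r=B_r(0)$. For $N\geq2$, $\alpha>2$ and $\gamma,\mu_0>0$ put
\[
\eps=N^{-1/3},\qquad a=\eps^\alpha,\qquad \nu=\mu_0\eps^\gamma,\qquad \kappa=N\nu a=\mu_0\eps^{\alpha+\gamma-3}.
\]
Let $x_1,\dots,x_N$ be independent points with a common probability density $\rho\in L^\infty(\R^3)$, and let $\Omega_\eps=\R^3\setminus\bigcup_i(x_i+a\cT)$. Functions on $\Omega_\eps$ are extended by zero. We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^3)$, and $V_\eps$ for the divergence-free fields in $H^1_0(\Omega_\eps)$.

Given $u_{0,\eps}\in L^2_\sigma(\Omega_\eps)$ and $f_\eps\in L^2((0,T)\times\Omega_\eps)$, let $u_\eps$ be any Leray solution of
\begin{equation}\label{eq:NS}
\partial_tu_\eps+u_\eps\cdot\nabla u_\eps-\nu\Delta u_\eps+\nabla p_\eps=f_\eps,\qquad \divg u_\eps=0\qquad\text{in }(0,T)\times\Omega_\eps
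\end{equation}
with $u_\eps=0$ on $\partial\Omega_\eps$ and $u_\eps(0)=u_{0,\eps}$ (see \cite{Soh}). Thus $u_\eps\in L^2(0,T;V_\eps)$ is a weak solution, is weakly continuous in $L^2$, and satisfies
\begin{equation}\label{eq:energy}
\tfrac12\norm{u_\eps(t)}^2+\nu\int_0^t\norm{\nabla u_\eps}^2\dd s\leq\tfrac12\norm{u_{0,\eps}}^2+\int_0^t(f_\eps,u_\eps)\dd s,\qquad 0\le t\le T.
\end{equation}
The data and the solution may depend measurably on the centres. The limit system is
\begin{equation}\label{eq:EB}
\partial_tu+u\cdot\nabla u+\nabla p+k\rho\cR u=f,\qquad\divg u=0\qquad\text{in }(0,T)\times\R^3
\end{equation}
with $u(0)=u_0$, where $\cR$ is the resistance matrix of $\cT$, see \eqref{eq:R}. For $k=1$ these are the Euler-Brinkman equations, and for $k=0$ the Euler equations.

Throughout, $u\in C^1([0,T];H^3(\R^3))$ and $f\in L^2((0,T)\times\R^3)$. The notation $A\lesssim B$ means $A\leq CB$, with $C$ depending only on $\cT$ and on upper bounds for $T$, $\norm{\rho}_{L^\infty}$ and the norms of $u$ and $f$ in these spaces. We denote the error and the mismatch of the data by
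\[
X_\eps=\sup_{0\leq t\leq T}\norm{(u_\eps-u)(t)}^2,\qquad
D_\eps=\norm{u_{0,\eps}-u_0}_{L^2(\Omega_\eps)}^2+\norm{f_\eps-f}_{L^2((0,T)\times\Omega_\eps)}^2 .
\]

\begin{thm}[Critical case]\label{thm:crit}
Let $\alpha\in(2,3)$, $\gamma=3-\alpha$ and $\mu_0=1$, and let $u$ solve \eqref{eq:EB} with $k=1$. Then
\[
\E[X_\eps]\lesssim\E[D_\eps]+\eps^{6-2\alpha}+\eps^{3(\alpha-2)}.
\]
\end{thm}

\begin{thm}[Subcritical case]\label{thm:sub}
Let $\alpha>2$ and $3-\alpha<\gamma\leq\alpha$, and let $u$ solve \eqref{eq:EB} with $k=0$. There is $M\geq 1$, depending only on $\cT$ and the norm of $u$, such that if $\alpha>\gamma$ or $\mu_0\geq M$, then
\[
\E[X_\eps]\lesssim\E[D_\eps]+\eps^{2\gamma}+\eps^{3(\alpha-2)}+\eps^{2\alpha-3}+\eps^{2\alpha+2\gamma-6}.
\]
Here the constant may also depend on $\mu_0$, $\alpha$ and $\gamma$.
\end{thm}

These are the periodic rates of \cite[Theorems 1.1 and 1.2]{Hoe} plus the term $\eps^{3(\alpha-2)}$, which bounds the probability that two holes almost touch.

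\begin{rem}[Comparison with \cite{HH}]\label{rem:compare}
We assume less regularity, do not need $\rho$ to have compact support, and take the supremum in time inside the expectation. The right-hand sides compare as follows.
\begin{enumerate}
\item The initial error is absent from the statements in \cite{HH}, although it appears in their proofs. Taking $t=0$ shows that it must be included.
\item With this understood, Theorem \ref{thm:crit} contains the critical theorem of \cite{HH}. That theorem has the further term $\eps^{\alpha-3/2}$, so the rate above is strictly better for $9/4<\alpha<5/2$.
\item The subcritical rate stated in \cite{HH} is $\eps^{2\gamma}+\eps^{3(\alpha-2)}+\eps^{2\alpha+\gamma-9/2}$. It is false in general, because it omits the squared friction coefficient $\eps^{2\alpha+2\gamma-6}$. Remark \ref{rem:example} gives a counterexample. The energy estimate in \cite[Section 4]{HH} does contain this term, and for $\gamma\geq1$ it also contains $\eps^{2\alpha-3}$. For all admissible parameters, Theorem \ref{thm:sub} is at least as strong as the bound that follows from that estimate.
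\item The term $\eps^{2\alpha-3}$ is bounded by the rate stated in \cite{HH} unless both $\alpha>3$ and $\gamma>\alpha-3/2$. In that range we do not prove that it can be dropped. Neither does \cite{HH}: the inequality $2\alpha-3-3\lambda\geq2\alpha+\gamma-9/2$ with $\lambda>0$, which is used there to discard it, fails for $\gamma\geq3/2$.
\end{enumerate}
\end{rem}

\subsection{Informal derivation}
The following picture motivates the proof but is not used in it. If $a/\nu$ is small, the hole at $x_i$ perturbs the flow by a Stokes field of size $a/|x-x_i|$ and exerts the force $-\nu a\cR u(x_i)$. By the law of large numbers, these forces add up to $-\kappa\rho\cR u$. Hence $u_\eps$ should be close to the solution of \eqref{eq:EB} with $k=\kappa$, in both regimes.

Two lengths matter near a hole. Up to distance $\nu$, viscosity dominates convection. Up to distance $\sqrt a$, the Stokes field dominates the variation $u(x)-u(x_i)=O(|x-x_i|)$ of the ambient flow. We will modify $u$ only below both lengths.

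\subsection{Elements of the proof}
We compare $u_\eps$ with a field $U=u-\phi$ that vanishes on the holes. The relative energy framework, the truncation at an intermediate length and the Hardy-type bound \eqref{eq:hardy} are taken from \cite{Hoe}. From \cite{HH} we take the use of nearest-neighbour truncation radii and the removal of configurations with almost touching holes. The simplification comes from two changes.

The first concerns the corrector. In \cite{Hoe,HH}, $u$ is multiplied by a matrix field obtained by gluing Stokes solutions in annuli, and a Bogovskii operator restores incompressibility. The friction is then read off from an expansion of the stress on a sphere. Here $\phi$ is the curl of an explicit truncated potential, and the friction comes from one integration by parts. Truncating a vector potential is classical, and it is used for one small obstacle in \cite{ILN,HS}. For additive Stokes correctors and the use of local averages to identify the friction, see \cite{DGR,Hil}.

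The second concerns the law of large numbers in $H^{-1}$. In \cite{HH}, the forces are spread over overlapping cubes. This calls for a large deviation bound on the overlap, an inequality between the $H^{-1}$ and Wasserstein distances, and a convergence rate for empirical measures. We leave the forces on disjoint balls. Their radii are not independent, but by Newton's theorem the Coulomb interaction of disjoint balls does not depend on the radii. A second moment computation therefore suffices. This way of smearing charges goes back to Onsager \cite{Ons} and is standard for Coulomb gases, see \cite[Section 4.1]{Ser}. Second moment computations for i.i.d.\ holes also underlie \cite{HJ}.

Besides textbook inequalities and the weak formulation of \eqref{eq:NS}, we use only two facts without proof: the decay \eqref{eq:decay} of exterior Stokes flow and Newton's theorem \eqref{eq:newton}.

\section{Corrector estimates}
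For $b\in\R^3$ let $(w_b,q_b)$ be the decaying solution of
\begin{equation}\label{eq:stokes}
-\Delta w_b+\nabla q_b=0,\quad\divg w_b=0\quad\text{in }\R^3\setminus a\cT,\qquad w_b=b\quad\text{on }\partial(a\cT),
\end{equation}
extended by $w_b=b$ and $q_b=0$ inside $a\cT$. It is linear in $b$ and smooth up to the boundary, and
\begin{equation}\label{eq:decay}
|w_b(x)|\lesssim\frac{a|b|}{a+|x|},\qquad|\nabla w_b(x)|+|q_b(x)|\lesssim\frac{a|b|}{(a+|x|)^2}.
\end{equation}
For $a=1$ see \cite[Chapter V, in particular Theorem V.3.2]{Gal}. The general case follows by scaling. The resistance matrix, which does not depend on $a$, is defined by
\begin{equation}\label{eq:R}
(\nabla w_b,\nabla w_c)=a\,\cR b\cdot c\qquad\text{for }b,c\in\R^3.
\end{equation}

\begin{lemma}\label{lem:corr}
Let $a\leq r\leq\sqrt a$. There is a linear map $\Phi_r$ which assigns to each divergence-free $h\in W^{1,\infty}(\R^3)$ a divergence-free Lipschitz field $\phi=\Phi_rh$, supported in $B_r$ and equal to $h$ on $a\cT$, with the following properties. If $\norm{h}_{W^{1,\infty}}\leq1$, and if $v\in H^1(\R^3)$ is divergence-free, vanishes on $a\cT$ and has mean value $c$ over $B_r$, then
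\begin{gather}
|\phi(x)|\lesssim\frac a{a+|x|},\qquad|\nabla\phi(x)|\lesssim\frac a{(a+|x|)^2},\label{eq:pointwise}\\
\int|\nabla\phi|\,|v|^2\dd x\lesssim r\norm{\nabla v}_{L^2(B_r)}^2,\label{eq:hardy}\\
\big|(\nabla\phi,\nabla v)+a\,\cR h(0)\cdot c\big|\lesssim ar^{-1/2}\norm{\nabla v}_{L^2(B_r)}.\label{eq:drag}
\end{gather}
The constants depend only on $\cT$.
\end{lemma}

\begin{proof}
\emph{Step 1: Construction and proof of \eqref{eq:pointwise}.} Take $\chi\in C_c^\infty(B_r)$ with $\chi=1$ on $B_{r/2}$ and $|\nabla^j\chi|\lesssim r^{-j}$ for $j=0,1,2$. With $b=h(0)$, set
\[
z=w_b+h-b,\qquad\Psi(x)=\int_0^1s\,z(sx)\times x\dd s,\qquad\phi=\curl(\chi\Psi).
\]
Since $\divg z=0$, we have $\curl_x\big(s\,z(sx)\times x\big)=\partial_s\big(s^2z(sx)\big)$. This gives Poincar\'e's formula $\curl\Psi=z$, which extends from smooth to Lipschitz fields by mollification. Hence
\[
\phi=\chi z+\nabla\chi\times\Psi ,
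\]
and in particular $\phi=z=h$ on $a\cT\subset B_{r/2}$.

In $B_r$ we have $(a+|x|)^2\leq4r^2\leq4a$. Since $|h-b|\lesssim|x|$ and $|\nabla h|\lesssim1$, it follows from \eqref{eq:decay} that $z$ satisfies the bounds \eqref{eq:pointwise} in $B_r$. Inserting them in the definition of $\Psi$ gives $|\Psi|\lesssim a$ and $|\nabla\Psi|\lesssim a/|x|$ in $B_r$. As $\nabla\chi$ is supported in $\{r/2\leq|x|\leq r\}$ and $1\leq a/r^2$, we obtain
\begin{equation}\label{eq:remainder}
|\phi-\chi z|\lesssim\frac ar,\qquad
|\nabla\phi-\chi\nabla w_b|=\big|\chi\nabla h+z\otimes\nabla\chi+\nabla(\nabla\chi\times\Psi)\big|\lesssim\frac a{r^2}.
\end{equation}
This proves \eqref{eq:pointwise}.

\emph{Step 2: Proof of \eqref{eq:hardy}.} The field $v$ vanishes on $B_{\delta a}$. For almost every $n\in S^2$ and all $s<r$, the Cauchy-Schwarz inequality therefore gives
\[
|v(sn)|^2\leq\Big(\int_{\delta a}^r|\nabla v(\tau n)|\dd\tau\Big)^2\leq\frac1{\delta a}\int_0^r|\nabla v(\tau n)|^2\tau^2\dd\tau .
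\]
Integrating in $s$ and $n$ yields $\int_{B_r}a|x|^{-2}|v|^2\dd x\leq\delta^{-1}r\norm{\nabla v}_{L^2(B_r)}^2$. Now use \eqref{eq:pointwise}.

\emph{Step 3: Proof of \eqref{eq:drag}.} Let $\sigma=\nabla w_b-q_b\,\mathrm{Id}$. The field $\chi(v-c)+w_c$ vanishes on $a\cT$, so we may test \eqref{eq:stokes} with it. By \eqref{eq:decay} there is no contribution from infinity. Using $\divg v=\divg w_c=0$ and \eqref{eq:R}, we get
\[
0=\big(\sigma,\nabla[\chi(v-c)+w_c]\big)=(\chi\nabla w_b,\nabla v)+(\sigma\nabla\chi,v-c)+a\,\cR b\cdot c .
\]
Consequently,
\[
(\nabla\phi,\nabla v)+a\,\cR b\cdot c=(\nabla\phi-\chi\nabla w_b,\nabla v)-(\sigma\nabla\chi,v-c).
\]
Both integrands on the right are supported in $B_r$. By \eqref{eq:remainder} and \eqref{eq:decay}, we have $\norm{\nabla\phi-\chi\nabla w_b}\lesssim ar^{-1/2}$ and $\norm{\sigma\nabla\chi}\lesssim ar^{-3/2}$. The Poincar\'e inequality $\norm{v-c}_{L^2(B_r)}\lesssim r\norm{\nabla v}_{L^2(B_r)}$ completes the proof.
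\end{proof}

\section{Some probabilistic results}
\subsection{Excluding overlapping holes}
Let $d_i=\min_{j\neq i}|x_i-x_j|$, and let $\cA$ be the event that $d_i\geq2a$ for all $i$. A union bound over pairs gives
\begin{equation}\label{eq:bad}
\mathbb P[\cA^c]\leq N^2\norm{\rho}_{L^\infty}|B_{2a}|\lesssim N^2a^3=\eps^{3(\alpha-2)}.
\end{equation}

\subsection{Estimating the expected Coulomb energy}
Let $\Gamma(x)=1/(4\pi|x|)$. For $F,G\in L^1\cap L^\infty(\R^3)$ put
\[
\langle F,G\rangle=(\Gamma*F,G),\qquad\norm{F}_{-1}^2=\langle F,F\rangle=\norm{\nabla\Gamma*F}^2 .
\]
For $v\in H^1(\R^3)$ we then have $|(F,v)|=|(\nabla\Gamma*F,\nabla v)|\leq\norm{F}_{-1}\norm{\nabla v}$.

Given $\eta>0$, set $r_i=\min\{\eta,d_i/2\}$. Almost surely these radii are positive, and the balls $B^i=B_{r_i}(x_i)$ are disjoint. For a bounded continuous function $g$, scalar or vector-valued, define
\[
m_i=\frac{\mathbf 1_{B^i}}{|B^i|},\qquad g_N=\frac1N\sum_{i=1}^Ng(x_i)\,m_i,\qquad S=\sum_{i=1}^N\frac1{r_i}.
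\]

\begin{lemma}\label{lem:prob}
If $N\eta^3\leq1$, then
\[
\E[S]\lesssim\frac N\eta,\qquad\E\big[\norm{g_N-\rho g}_{-1}^2\big]\lesssim\frac{\norm{g}_{L^\infty}^2}{N\eta}.
\]
\end{lemma}

\begin{proof}
We have $r_i^{-1}\leq\eta^{-1}+2\sum_{j\neq i}|x_i-x_j|^{-1}\mathbf 1_{\{|x_i-x_j|<2\eta\}}$. Since $\rho$ is bounded, this gives $\E[r_i^{-1}]\lesssim\eta^{-1}+N\eta^2\lesssim\eta^{-1}$, which is the first claim.

For the second claim we may assume that $g$ is scalar and $|g|\leq1$. Newton's theorem \cite[Theorem 9.7]{LL} states that
\begin{equation}\label{eq:newton}
0\leq\Gamma*m_i\leq\Gamma(\cdot-x_i),\qquad\text{with equality on the right outside }B^i.
\end{equation}
Applying it to both balls gives $\langle m_i,m_j\rangle=\Gamma(x_i-x_j)$ for $i\neq j$. It also gives
\[
\langle m_i,m_i\rangle\lesssim\frac1{r_i},\qquad
\big|\langle m_i,\rho g\rangle-(\Gamma*(\rho g))(x_i)\big|\leq\norm{\rho}_{L^\infty}\int_{B_\eta}\Gamma\dd x\lesssim\eta^2 .
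\]
With $Q=\norm{\rho g}_{-1}^2$, expanding the square now yields
\begin{align*}
\norm{g_N-\rho g}_{-1}^2\leq{}&\frac1{N^2}\sum_{i\neq j}g(x_i)g(x_j)\Gamma(x_i-x_j)-\frac2N\sum_ig(x_i)\,(\Gamma*(\rho g))(x_i)+Q\\
&+C\big(N^{-2}S+\eta^2\big).
\end{align*}
The radii do not occur in the first three terms on the right. By independence, their sum has expectation $(1-\frac1N)Q-2Q+Q\leq0$. The last term has expectation $\lesssim(N\eta)^{-1}+\eta^2\leq2(N\eta)^{-1}$.
\end{proof}

\section{Proof of Theorems \ref{thm:crit} and \ref{thm:sub}}
For every configuration and every viscosity, \eqref{eq:energy} and Gr\"onwall's inequality give $\norm{u_\eps(t)}^2\lesssim\norm{u_{0,\eps}}^2+\int_0^T\norm{f_\eps}^2\dd s$. Hence
\begin{equation}\label{eq:trivial}
X_\eps\lesssim1+D_\eps .
\end{equation}
Both theorems follow from this bound and the next proposition.

\begin{prop}\label{prop:main}
Let $\alpha>2$, and let $u$ solve \eqref{eq:EB} with $k=\kappa=N\nu a$. There is $M\geq1$, depending only on $\cT$ and a bound for $\norm{u}_{C^1([0,T];H^3)}$, such that if $\nu\geq Ma$, then
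\[
\E[X_\eps]\lesssim\E[D_\eps]+\nu^2+Na^2+N^2a^3 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Here $\kappa=1$ and $\nu^2=\eps^{6-2\alpha}$. Since $Na\geq1$, we have $Na^2\leq N^2a^3=\eps^{3(\alpha-2)}$. So Proposition \ref{prop:main} gives the claim if $\nu\geq Ma$. Otherwise $M>\nu/a\geq1/\eps\geq1/\nu$, so that $1\lesssim\nu^2$ and \eqref{eq:trivial} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
The Euler solution $u$ also solves \eqref{eq:EB} with $k=\kappa$ and source $f+\kappa\rho\cR u$. The added source has $L^2$-norm $\lesssim\kappa\leq\mu_0$. If $\nu\geq Ma$, Proposition \ref{prop:main} therefore gives
\[
\E[X_\eps]\lesssim\E[D_\eps]+\kappa^2+\nu^2+Na^2+N^2a^3,
\]
which is the claim. If $\nu<Ma$, then $\mu_0<M$, so $\alpha>\gamma$ by assumption. In this case $\eps>(\mu_0/M)^{1/(\alpha-\gamma)}$, and \eqref{eq:trivial} suffices.
\end{proof}

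\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 0: Reduction to $\cA$.} By \eqref{eq:bad} and \eqref{eq:trivial}, we have $\E[X_\eps\mathbf 1_{\cA^c}]\lesssim N^2a^3+\E[D_\eps]$. In Steps 1 to 3 we fix a configuration in $\cA$.

\emph{Step 1: The test function.} Let $\eta=\min\{\sqrt a,\nu/M\}$, where $M\geq 1$ is fixed below. Then $a\leq r_i\leq\eta\leq\sqrt a$, and $N\eta^3\leq1$ because $\alpha>2$. Define
\[
\phi(t,x)=\sum_{i=1}^N\Phi_{r_i}[u(t,x_i+\cdot)](x-x_i),\qquad U=u-\phi,\qquad v=u_\eps-U .
\]
The summands have disjoint supports and are linear in $u$, and $H^3(\R^3)$ embeds in $W^{1,\infty}(\R^3)$. So Lemma \ref{lem:corr}, applied to $u$ and $\partial_tu$, shows that $U\in C^1([0,T];V_\eps)$ and
\begin{equation}\label{eq:phi}
\norm{\phi}_{L^\infty}\lesssim1,\qquad\norm{\phi}^2+\norm{\partial_t\phi}^2\lesssim Na^2\eta,\qquad\int|\nabla\phi|\,|v|^2\dd x\leq C_0\eta\norm{\nabla v}^2 .
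\end{equation}
The constant $C_0$ depends only on $\cT$ and the norm of $u$, and not on $\eta$. We take $M=\max\{1,2C_0\}$. Then $C_0\eta\leq\nu/2$ and $\eta\leq\min\{1,\nu\}$.

\emph{Step 2: Relative energy inequality.} On $\cA$ the domain $\Omega_\eps$ is smooth, and $U$ is admissible in the weak formulation of \eqref{eq:NS}:
\[
(u_\eps,U)\big|_0^t=\int_0^t(u_\eps,\partial_tU)+(u_\eps\cdot\nabla U,u_\eps)-\nu(\nabla u_\eps,\nabla U)+(f_\eps,U)\dd s .
\]
Subtract this from \eqref{eq:energy}, add $\frac12\norm{U}^2\big|_0^t=\int_0^t(\partial_tU,U)\dd s$, and use $(u_\eps\cdot\nabla U,U)=0$. The result is
\begin{equation}\label{eq:rel}
\tfrac12\norm{v(t)}^2+\nu\int_0^t\norm{\nabla v}^2\dd s\leq\tfrac12\norm{v(0)}^2+\int_0^tI\dd s,
\end{equation}
where $I=(f_\eps-\partial_tU-u_\eps\cdot\nabla U,v)-\nu(\nabla U,\nabla v)$. We insert $u_\eps=U+v$, $U=u-\phi$ and equation \eqref{eq:EB}. The pressure drops out, since $\nabla p\in L^2$ by \eqref{eq:EB} and $\divg v=0$ in $\R^3$. After integrating by parts we find $I=I_1+I_2+I_3$ with
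\begin{align*}
I_1&=(f_\eps-f+\nu\Delta u+\partial_t\phi,v),\\
I_2&=-(v\cdot\nabla U,v)+(U\otimes U-u\otimes u,\nabla v),\\
I_3&=\nu(\nabla\phi,\nabla v)+\kappa(\rho\cR u,v).
\end{align*}

\emph{Step 3: Bounding $I_1$, $I_2$ and $I_3$.} Since $v$ vanishes on the holes, \eqref{eq:phi} gives
\[
|I_1|\lesssim\norm{v}^2+\norm{f_\eps-f}_{L^2(\Omega_\eps)}^2+\nu^2+Na^2 .
\]
Next, $|\nabla U|\leq C+|\nabla\phi|$ and $|U\otimes U-u\otimes u|\lesssim|\phi|$. By \eqref{eq:phi}, Young's inequality and $\eta\leq\nu$,
\[
|I_2|\leq C\norm{v}^2+\frac\nu2\norm{\nabla v}^2+C\norm{\phi}\norm{\nabla v}\leq C\norm{v}^2+\frac{3\nu}4\norm{\nabla v}^2+CNa^2 .
\]
For $I_3$, let $g=\cR u(t)$ and $Z(t)=\norm{g_N-\rho g}_{-1}$. Summing \eqref{eq:drag} over the disjoint balls gives
\[
\big|(\nabla\phi,\nabla v)+Na\,(g_N,v)\big|\lesssim a\sum_ir_i^{-1/2}\norm{\nabla v}_{L^2(B^i)}\leq aS^{1/2}\norm{\nabla v}.
\]
Since $\kappa=N\nu a$ and $|(\rho g-g_N,v)|\leq Z\norm{\nabla v}$, it follows that
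\[
|I_3|\leq C\nu a\big(S^{1/2}+NZ\big)\norm{\nabla v}\leq\frac\nu4\norm{\nabla v}^2+C\nu a^2\big(S+N^2Z^2\big).
\]

\emph{Step 4: Conclusion.} The gradient terms are absorbed by the left-hand side of \eqref{eq:rel}. Moreover, $\norm{v(0)}^2\lesssim D_\eps+Na^2$ and $u_\eps-u=v-\phi$. Gr\"onwall's inequality and \eqref{eq:phi} therefore give
\[
X_\eps\mathbf 1_{\cA}\lesssim D_\eps+\nu^2+Na^2+\nu a^2\Big(S+N^2\int_0^TZ^2\dd t\Big).
\]
The right-hand side is defined and nonnegative on $\cA^c$ as well, so we can take expectations without conditioning on $\cA$. By Lemma \ref{lem:prob}, the last term has expectation at most a constant times
\[
\frac{\nu Na^2}\eta\leq\nu Na^{3/2}+MNa^2\leq\nu^2+N^2a^3+MNa^2 .
\]
Together with Step 0, this proves the proposition.
\end{proof}

We close with the example announced in Remark \ref{rem:compare}. It is not needed for the theorems.

\begin{rem}[The term $\eps^{2\alpha+2\gamma-6}$ cannot be omitted]\label{rem:example}
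By \cite{Gav}, the unforced Euler equations have a steady solution $0\neq u_0\in C_c^\infty(\R^3)$. Let $p_0$ be its pressure. Let $\cT$ be a ball, and let $\rho$ be uniform on a ball containing the support of $u_0$. Then $\rho\cR u_0=\theta u_0$ for some $\theta>0$. Take $\alpha=5/2$, $\gamma=\mu_0=T=1$ and $f_\eps=f=0$, so that $\kappa=\eps^{1/2}$.

The field $\tilde u=e^{-\theta\kappa t}u_0$ solves \eqref{eq:EB} with $k=\kappa$ and pressure $e^{-2\theta\kappa t}p_0$, and its norm is bounded uniformly in $\eps$. For small $\eps$, let $u_{0,\eps}$ be the field $U(0)$ of Step 1 on $\cA$, and zero on $\cA^c$. Then $\E[D_\eps]\lesssim Na^2+N^2a^3\lesssim\eps^{3/2}$, and Proposition \ref{prop:main} gives $\E[\norm{(u_\eps-\tilde u)(1)}^2]\lesssim\eps^{3/2}$. On the other hand, $\norm{\tilde u(1)-u_0}_{L^2(\Omega_\eps)}^2$ is of order $\kappa^2=\eps$, because the total volume of the holes tends to zero. Hence, for some $c>0$ and all small $\eps$,
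\[
\E\big[\norm{u_\eps(1)-u_0}_{L^2(\Omega_\eps)}^2\big]\geq c\,\eps,
\]
whereas $\E[D_\eps]+\eps^{2\gamma}+\eps^{3(\alpha-2)}+\eps^{2\alpha+\gamma-9/2}\lesssim\eps^{3/2}$.
\end{rem}

\end{document}
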